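\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Yildirim}{Y{\i}ld{\i}r{\i}m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf e}
\newcommand{\vr}{\mathbf r}
\newcommand{\vs}{\mathbf s}
\newcommand{\vt}{\mathbf t}

\begin{document}

\title[Products of two primes and the large sieve]
{Small gaps between products of two primes by the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $q_1<q_2<\cdots$ be the $E_2$-numbers, that is, the products of two
distinct primes. Building on the method of \cite{GPY}, Goldston, Graham, Pintz
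and \Yildirim\ \cite{GGPY} proved that
\begin{equation}\label{eq:gaps}
\liminf_{n\to\infty}(q_{n+\nu}-q_n)\le \nu e^{\nu-\gamma}(1+o(1)),
\qquad
\liminf_{n\to\infty}(q_{n+1}-q_n)\le 6 .
\end{equation}
Both bounds come from theorems about distinct linear forms
\[
L_i(n)=a_in+b_i\qquad(1\le i\le k,\quad a_i,b_i\in\mathbb Z,\quad a_i>0).
\]
Such a $k$-tuple is \emph{admissible} if no prime divides
$L_1(n)\cdots L_k(n)$ for every $n$. The main theorem
\cite[Theorem 1]{GGPY} states that $\nu+1$ forms of any admissible $k$-tuple
are infinitely often $E_2$-numbers at the same time, with prime factors above
any prescribed constant $D$, once
\begin{equation}\label{eq:GGPY}
k\ge \frac{4e^{-\gamma}(1+o(1))}{B}\,e^{B\nu/4}.
\end{equation}
In \eqref{eq:gaps} and \eqref{eq:GGPY}, $o(1)$ refers to $\nu\to\infty$.
Further, $B=2/\vartheta$, where $\vartheta\in[1/2,1)$ is a level of
distribution for both primes and $E_2$-numbers. The Bombieri--Vinogradov theorem
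and its extension by Motohashi \cite{Mot} allow $B=4$.

The later proofs use the sieve of Maynard \cite{May} and Tao. Sono \cite{Sono}
adapted it to $E_2$-numbers. Neshime (see \cite[Remark 7.1]{Sono}) and Liu, Park
and Song \cite{LPS} found that $k=\exp(O(\sqrt\nu))$ suffices for forms
$n+h_i$, and Zhao \cite{Zhao} lowered the constant in the exponent to
$\pi+\eps$. The most direct of these arguments, and the closest to the present
one, is that of \cite{LPS}.

All these proofs have two substantial components. One is the evaluation of
quadratic forms in the sieve coefficients, by repeated changes of variables and
a mean value theorem for multiplicative functions. The other is a theorem of
Bombieri--Vinogradov type, which in turn depends on Siegel's theorem. We give a
short proof that needs neither. Apart from elementary estimates, it quotes only
the large sieve and the prime number theorem for a \emph{fixed} modulus.

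\begin{theorem}\label{th:1}
There is an absolute constant $k_0$ with the following property. If $\nu\ge1$
and
\begin{equation}\label{eq:k}
k\ge\max\bigl(k_0,\,e^{9\sqrt\nu}\bigr),
\end{equation}
then every admissible $k$-tuple contains $\nu+1$ forms whose values, for
infinitely many $n$, are all $E_2$-numbers with both prime factors greater than
$n^{1/\sqrt k}$.
\end{theorem}

The right side of \eqref{eq:k} is $o(e^{\nu/2})$. So Theorem~\ref{th:1}
contains \cite[Theorem 1]{GGPY} for every $D$ and every $B\in(2,4]$, with no
hypothesis on the level of distribution. The same argument also gives
\cite[Theorem 2]{GGPY}, with $1/24$ in place of the exponent $1/144$.

\begin{theorem}\label{th:2}
Every admissible triple contains two forms whose values, for infinitely many
$n$, are both $E_2$-numbers with all prime factors greater than $n^{1/24}$.
\end{theorem}

\begin{corollary}\label{cor:1}
We have
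$\liminf\limits_{n\to\infty}(q_{n+\nu}-q_n)\ll\sqrt\nu\,e^{9\sqrt\nu}$ and
$\liminf\limits_{n\to\infty}(q_{n+1}-q_n)\le6$.
\end{corollary}

The proof is short for two reasons. First, the weight is built from truncated
Ramanujan series, one for each form, with no coprimality conditions between
them. Their terms are already nearly orthogonal, so there is nothing to
diagonalize. All main terms come from one convolution identity
(Lemma~\ref{L:mean}), and a small prime factor of $L_j(n)$ only makes one series
telescope (Lemma~\ref{L:value}).

Second, we expand the weight itself in Dirichlet characters, instead of
estimating an error term for each modulus. The same identity shows that the
coefficient of a character of conductor $d$ is $O(d^{-1+\eps})$ on the scale of
the main term, \emph{with no loss of logarithms}. The Siegel--Walfisz theorem is
needed in the usual argument to recover such losses. Here the large sieve
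disposes of all conductors above a large constant (Lemma~\ref{L:bilinear}).

Several ingredients are borrowed. The sum $\cS$ of Section~\ref{S:initial} is
that of \cite{GGPY}. Multidimensional weights, and the shape of the function
used for Theorem~\ref{th:1}, are due to Maynard and Tao; as in \cite{LPS}, we
let that function stop where the range of the smaller prime begins. Sums of
product weights and the region \eqref{eq:R} appear in Polymath \cite{Pol}. For
functions supported on a simplex, the criterion \eqref{eq:criterion} is Sono's,
which Zhao rewrote in terms of squares. The series \eqref{eq:lambda} comes from
Selberg's sieve and was used by Heath-Brown and by Goldston. See \cite{GY} for
its history, its correlations up to order three, and the one-variable form of
the convolution argument, credited there to Hildebrand. Large conductors are
treated as in the standard proofs of Motohashi's theorem. The decay of the
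\emph{additive} Fourier coefficients of Selberg's weight is exploited in
\cite{RR} and \cite{GT}.

We have not optimized the constant $9$, which is weaker than the constants of
\cite{LPS} and \cite{Zhao}. The supplementary Theorems 3--6 of \cite{GGPY} are
not considered here.

\section{Notation and Preliminary Lemmas}

The letters $p,q,\ell$ denote primes. We fix an admissible $k$-tuple with
$k\ge2$, and a number $\eta\in(0,1/2)$. Implied constants may depend on all
fixed data, including the arbitrarily small number $\eps>0$. Until
Section~\ref{S:final}, $N$ is large and $o(1)$ refers to $N\to\infty$.

Admissibility gives $(a_i,b_i)=1$, so the distinct forms are not proportional.
Hence, for all large $\ell$, each form has exactly one root modulo $\ell$ and
these $k$ roots are distinct. If $\nu_\ell$ is the number of roots of
$L_1\cdots L_k$ modulo $\ell$, it follows that
\[
\fS=\prod_\ell\Bigl(1-\frac{\nu_\ell}{\ell}\Bigr)\Bigl(1-\frac1\ell\Bigr)^{-k}
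\]
converges to a positive number.

We use the divisor bound, the elementary estimate
\begin{equation}\label{eq:elem}
\sum_{r\le x}\frac{\mu^2(r)}{\phi(r)}=\log x+O(1)\qquad(x\ge1),
\end{equation}
and the prime number theorem in the form $\pi(x)\sim x/\log x$ and
$\sum_{q\le x}\chi(q)=o(x/\log x)$ for each fixed nonprincipal character $\chi$.
We also use the large sieve \cite[Chapter 27]{Dav}: for complex $z_m$ and
$Q,X\ge1$,
\begin{equation}\label{eq:LS}
\sum_{d\le Q}\ \sideset{}{^*}\sum_{\chi\bmod d}
\Bigl|\sum_{m\le X}z_m\chi(m)\Bigr|^2\ll (X+Q^2)\sum_{m\le X}|z_m|^2,
\end{equation}
where the star restricts to primitive characters. If $z_m=0$ whenever $m$ has a
prime factor at most $Q$, it holds in the form given by Bombieri and Davenport
(see \cite[Th\'eor\`eme 8]{Bo}):
\begin{equation}\label{eq:BD}
\sum_{d\le Q}\log\frac Qd\ \sideset{}{^*}\sum_{\chi\bmod d}
\Bigl|\sum_{m\le X}z_m\chi(m)\Bigr|^2\ll (X+Q^2)\sum_{m\le X}|z_m|^2 .
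\end{equation}
The implied constants in \eqref{eq:LS} and \eqref{eq:BD} are absolute.

For $0\le t<1/4$ put
\begin{equation}\label{eq:lambda}
\lambda_t(m)=\sum_{r\le N^t}\psi_r(m),\qquad
\psi_r(m)=\frac{\mu^2(r)}{\phi(r)}\sum_{d\mid(r,m)}\mu(d)\,d .
\end{equation}
As a function of $r$, $\psi_r(m)$ is multiplicative and supported on squarefree
numbers. We have $\psi_\ell(m)=-1$ if $\ell\mid m$, and
$\psi_\ell(m)=1/(\ell-1)$ otherwise. Interchanging the sums gives
\begin{equation}\label{eq:divisor}
\lambda_t(m)=\sum_{\substack{d\mid m\\ d\le N^t}}\rho_t(d),\qquad
\rho_t(d)=\mu(d)\,d\sum_{\substack{r\le N^t\\ d\mid r}}\frac{\mu^2(r)}{\phi(r)}
\ll N^\eps .
\end{equation}

\begin{lemma}\label{L:value}
If $p>N^\eta$ and $q>N^{1/2}$, then
\[
\lambda_t(pq)=\lambda_t(p)=\min(t\log N,\log p)+O(1).
\]
\end{lemma}

\begin{proof}
The first equality holds since $q>N^t$. If $p\nmid r$, then
$\psi_r(p)=\mu^2(r)/\phi(r)=-\psi_{pr}(p)$. So $\lambda_t(p)$ is the sum of
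$\mu^2(r)/\phi(r)$ over $N^t/p<r\le N^t$ with $p\nmid r$. Dropping the last
condition costs $O(p^{-1}\log N)$, and \eqref{eq:elem} applies.
\end{proof}

Let $\E_0$ denote expectation when the residues of $n$ modulo the primes are
independent and uniformly distributed. For $1\le j\le k$ define $\E_j$ in the
same way, but with $n\bmod\ell$ uniform on the classes with $\ell\nmid L_j(n)$.
Put $M=\prod_{\ell\le N^{1/2}}\ell$. For a function of period $M$, the Chinese
remainder theorem identifies $\E_0$ with the mean over all $n\bmod M$, and
$\E_j$ with the mean over those with $(L_j(n),M)=1$.

For fixed $\vs,\vt\in[0,1/4)^k$ and $0\le j\le k$ let
\[
\Phi_j(n)=\prod_{\substack{1\le i\le k\\ i\ne j}}
\lambda_{s_i}(L_i(n))\,\lambda_{t_i}(L_i(n)).
\]
Let $\kappa$ be the number of indices in this product, so that $\kappa=k$ if
$j=0$ and $\kappa=k-1$ otherwise. Put $a_0=1$.

\begin{lemma}\label{L:mean}
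For $0\le j\le k$,
\begin{equation}\label{eq:mean}
\E_j\Phi_j=\Bigl(\frac{\phi(a_j)}{a_j}\,\fS\prod_{i\ne j}\min(s_i,t_i)
+o(1)\Bigr)(\log N)^\kappa .
\end{equation}
If $j\ge1$, then uniformly for primitive $\chi$ of conductor $d\mid a_jM$,
\begin{equation}\label{eq:twist}
\E_j\bigl[\Phi_j(n)\,\overline\chi(L_j(n))\bigr]\ll d^{-1+\eps}(\log N)^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Consider the following polynomials in $2\kappa$ variables $x_i,y_i$ $(i\ne j)$:
\begin{align*}
G_\ell&=\E_j\prod_{i\ne j}\bigl(1+x_i\psi_\ell(L_i(n))\bigr)
\bigl(1+y_i\psi_\ell(L_i(n))\bigr),\\
h_\ell&=G_\ell\prod_{i\ne j}\Bigl(1-\frac{x_iy_i}{\ell}\Bigr).
\end{align*}
Estimates for polynomials are meant coefficientwise. Let $\ell$ be large. For
$i\ne j$, the root of $L_i$ has probability $1/\ell+O(\ell^{-2})$, and there the
product in $G_\ell$ is $(1-x_i)(1-y_i)+O(1/\ell)$. At all other residues it is
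$1+\sum_{i\ne j}(x_i+y_i)/\ell+O(\ell^{-2})$. On averaging, the linear terms
cancel:
\begin{equation}\label{eq:local}
G_\ell=1+\frac1\ell\sum_{i\ne j}x_iy_i+O(\ell^{-2}),\qquad
h_\ell=1+O(\ell^{-2}).
\end{equation}

For $\vr,\vr'\in\mathbb N^\kappa$, let $G(\vr,\vr')$ be the product over $\ell$
of the coefficients of $\prod_i x_i^{v_\ell(r_i)}y_i^{v_\ell(r_i')}$ in
$G_\ell$, where $v_\ell$ is the $\ell$-adic valuation. Define $h(\vr,\vr')$
likewise from the $h_\ell$. By \eqref{eq:local}, $\sum|h(\vr,\vr')|<\infty$. By
independence,
\[
G(\vr,\vr')=\E_j\prod_{i\ne j}\psi_{r_i}(L_i(n))\,\psi_{r_i'}(L_i(n)).
\]
Since $G_\ell=h_\ell\prod_{i\ne j}\sum_{v\ge0}(x_iy_i/\ell)^v$, the number
$G(\vr,\vr')$ is the sum of $h(\ve,\ve')/\prod_i m_i$ over all factorizations
$r_i=e_im_i$, $r_i'=e_i'm_i$. Summing over $r_i\le N^{s_i}$ and
$r_i'\le N^{t_i}$, we get
\begin{equation}\label{eq:conv}
\E_j\Phi_j=\sum_{\ve,\ve'}h(\ve,\ve')\prod_{i\ne j}\
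\sum_{m\le\min(N^{s_i}/e_i,\,N^{t_i}/e_i')}\frac1m .
\end{equation}
After division by $\log N$, each inner sum lies in $[0,1]$ and tends to
$\min(s_i,t_i)$. So \eqref{eq:mean} follows by dominated convergence, with the
constant $\sum h(\ve,\ve')=\prod_\ell h_\ell(1,\dots,1)$. To evaluate it, note
that $1+\psi_\ell(m)$ is $0$ if $\ell\mid m$ and $(1-1/\ell)^{-1}$ otherwise.
Thus $h_\ell(1,\dots,1)$ is $(1-1/\ell)^{-\kappa}$ times the probability that
$\ell\nmid L_1(n)\cdots L_k(n)$. This is the factor of $\fS$ at $\ell$,
multiplied by $1-1/\ell$ if $\ell\mid a_j$.

For \eqref{eq:twist}, factor $\chi=\prod_{\ell\mid d}\chi_\ell$ into primitive
characters of prime power conductor. The conductor of $\chi_\ell$ divides
$a_j\ell$, so $\chi_\ell(L_j(n))$ depends only on $n\bmod\ell$. For each
$\ell\mid d$, insert $\overline{\chi_\ell}(L_j(n))$ in the expectation defining
$G_\ell$. The right side of \eqref{eq:conv} then equals the left side of
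\eqref{eq:twist}. For large $\ell\mid d$, the constant term of $G_\ell$ is now
$0$, because $L_j(n)$ is uniform on the nonzero classes. Every other coefficient
is $O(1/\ell)$, because $|\psi_\ell|\le1$ and
$\E_j|\psi_\ell(L_i(n))|\ll1/\ell$. Hence $h_\ell=O(1/\ell)$ for all
$\ell\mid d$, this being trivial for bounded $\ell$. The other $h_\ell$ are
unchanged. So, for some constant $C$,
\[
\sum_{\ve,\ve'}|h(\ve,\ve')|\ll\prod_{\ell\mid d}\frac C\ell
\le\frac{a_j}{d}\prod_{\ell\mid d}C\ll d^{-1+\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:bilinear}
Fix $\sigma<1/2$ and $0<\eps<\min(\eta/4,\,1/2-\sigma)$. Suppose that
$N^\eta\le X\le Y\le N$ and $XY\gg N$. Let $\cP$ and $\cQ$ be the sets of primes
in subintervals of $(X^{1/2},X]$ and $(Y^{1/2},Y]$, with $|\cP|\gg X/\log X$ and
$|\cQ|\gg Y/\log Y$. For numbers $\alpha_p\ll1$ put
\[
U(\chi)=\frac1{|\cP|}\sum_{p\in\cP}\alpha_p\chi(p),\qquad
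V(\chi)=\frac1{|\cQ|}\sum_{q\in\cQ}\chi(q).
\]
Then, uniformly in these data,
\[
\sum_{1<d\le N^\sigma}d^{-1+\eps}\sideset{}{^*}\sum_{\chi\bmod d}
|U(\chi)V(\chi)|=o(1).
\]
\end{lemma}

\begin{proof}
Fix a large $d_0$. The terms with $d\le d_0$ contribute $o(1)$, since
$V(\chi)=o(1)$ for each of these finitely many characters.

If $d\le N^{\eta/4}$, then $\log(X^{1/2}/d)\ge\frac14\log X$. So \eqref{eq:BD}
with $Q=X^{1/2}$ gives
\[
\sum_{d\le N^{\eta/4}}\ \sideset{}{^*}\sum_{\chi\bmod d}|U(\chi)|^2
\ll\frac{X}{|\cP|\log X}\ll1,
\]
and likewise for $V$. By Cauchy's inequality, the terms with
$d_0<d\le N^{\eta/4}$ contribute $O(d_0^{-1/2})$.

If $N^{\eta/4}\le Q\le N^\sigma$, then by \eqref{eq:LS} and Cauchy's inequality
the terms with $Q<d\le2Q$ contribute
\[
\ll Q^{-1+\eps}\Bigl(1+\frac Q{X^{1/2}}\Bigr)\Bigl(1+\frac Q{Y^{1/2}}\Bigr)\log N
\ll\bigl(N^{-\eta/4}+N^{\sigma-1/2}\bigr)N^\eps\log N .
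\]
The $O(\log N)$ dyadic ranges therefore contribute $o(1)$ in all. Let
$N\to\infty$ and then $d_0\to\infty$.
\end{proof}

\section{Initial Considerations}\label{S:initial}

Let
\begin{equation}\label{eq:R}
\cR=\Bigl\{\vt\in[0,\infty)^k:\ \sum_{i\ne j}t_i<\frac14\ \text{ for }
1\le j\le k\Bigr\}.
\end{equation}
For a real $F\in L^2(\cR)$, extended by zero, put
\[
I=\int F^2,\qquad
J_j(u)=\int\Bigl(\int_0^uF(\vt)\,dt_j\Bigr)^2\prod_{i\ne j}dt_i .
\]

Fix real numbers $c_\vt$ for finitely many points $\vt\in\cR$, and write
$[0,\vt]=\prod_i[0,t_i]$. They define a step function and a weight,
\begin{equation}\label{eq:step}
F=\sum_\vt c_\vt\,1_{[0,\vt]},\qquad
f(n)=\sum_\vt c_\vt\prod_{i=1}^k\lambda_{t_i}(L_i(n)).
\end{equation}
Recalling that $\Phi_0$ depends on $\vs$ and $\vt$, we have
$f^2=\sum_{\vs,\vt}c_\vs c_\vt\Phi_0$. For this $F$,
\begin{align}
I&=\sum_{\vs,\vt}c_\vs c_\vt\prod_{i=1}^k\min(s_i,t_i),\label{eq:I}\\
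J_j(u)&=\sum_{\vs,\vt}c_\vs c_\vt\min(s_j,u)\min(t_j,u)
\prod_{i\ne j}\min(s_i,t_i).\label{eq:J}
\end{align}

Let $\beta$ be the indicator function of the numbers $pq$ with
$N^\eta<p\le N^{1/2}<q$. Following \cite{GGPY}, we consider
$\cS=\sum_{j=1}^k\cS_{1,j}-\nu\cS_0$, where
\[
\cS_0=\sum_{1\le n\le N}f(n)^2,\qquad
\cS_{1,j}=\sum_{1\le n\le N}\beta(L_j(n))f(n)^2 .
\]
The following estimates are proved in the next two sections.

\begin{theorem}\label{th:S0}
With $F$ and $f$ as in \eqref{eq:step},
\[
\cS_0=(\fS I+o(1))N(\log N)^k .
\]
\end{theorem}

\begin{theorem}\label{th:S1}
With $F$ and $f$ as in \eqref{eq:step}, and $1\le j\le k$,
\[
\cS_{1,j}\ge\Bigl(\fS\int_\eta^{1/2}\frac{J_j(u)\,du}{u(1-u)}+o(1)\Bigr)
N(\log N)^k .
\]
\end{theorem}

\begin{corollary}\label{cor:criterion}
Suppose that some real $F\in L^2(\cR)$ satisfies
\begin{equation}\label{eq:criterion}
\sum_{j=1}^k\int_\eta^{1/2}\frac{J_j(u)\,du}{u(1-u)}>\nu I .
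\end{equation}
Then there are $\nu+1$ forms whose values, for infinitely many $n$, are all
$E_2$-numbers with both prime factors greater than $n^\eta$.
\end{corollary}

\begin{proof}
By inclusion--exclusion, the indicator function of any closed box in $\cR$
agrees almost everywhere with a step function \eqref{eq:step}. So these step
functions are dense in $L^2(\cR)$. Since $0\le J_j(u)\le uI$, both sides of
\eqref{eq:criterion} are continuous quadratic forms on $L^2(\cR)$. We may
therefore assume that $F$ is as in \eqref{eq:step}.

By Theorems~\ref{th:S0} and \ref{th:S1}, $\cS>0$ for all large $N$. Hence there
is an $n\le N$ with $\beta(L_j(n))=1$ for at least $\nu+1$ indices $j$. This
forces $n\gg N^{1/2}$, so infinitely many $n$ arise, and some set of $\nu+1$
indices occurs for infinitely many of them.
\end{proof}

\section{Proof of Theorem \ref{th:S0}}

Fix $\vs,\vt\in\cR$. The coordinates of a point of $\cR$ have sum less than
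$1/2$, so $\tau=\sum_i(s_i+t_i)<1$. A condition $d\mid L_i(n)$ is either
insoluble or defines one residue class. By \eqref{eq:divisor}, $\Phi_0$ is thus
a linear combination of at most $N^\tau$ indicator functions of residue classes,
with coefficients $O(N^\eps)$. Each class has $N$ times its density, plus
$O(1)$, elements in $[1,N]$. Therefore
\[
\sum_{1\le n\le N}\Phi_0(n)=N\,\E_0\Phi_0+O(N^{\tau+\eps}).
\]
The theorem follows from \eqref{eq:mean} and \eqref{eq:I}. \qed

\section{Proof of Theorem \ref{th:S1}}

Fix $j$ and $0<\delta<1/2-\eta$. For $\eta\le u\le1/2-\delta$ put
$X=(1+\delta)N^u$ and $Y=L_j(N)/X$. Let $\cP$ and $\cQ$ be the sets of primes in
$(N^u,X]$ and $(N^{1/2},Y]$. All estimates below are uniform in $u$. By the
prime number theorem, these sets satisfy the hypotheses of
Lemma~\ref{L:bilinear}, and
\begin{equation}\label{eq:count}
|\cP||\cQ|\sim\frac{\delta}{1+\delta}\cdot\frac{a_jN}{u(1-u)(\log N)^2}.
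\end{equation}
If $L_j(n)$ lies in the product set $\cP\cQ$, then $N^{1/2}\ll n\le N$ and
$\beta(L_j(n))=1$.

Fix $\vs,\vt\in\cR$. Define $H(m)=\Phi_j(n)$ if $m=L_j(n)$ for an integer $n$,
and $H(m)=0$ otherwise. Then $H$ has period $a_jM$. For $(m,a_jM)=1$,
orthogonality of characters gives
\begin{equation}\label{eq:expand}
H(m)=\sum_\chi\widehat H(\chi)\chi(m),\qquad
\widehat H(\chi)=\frac1{\phi(a_j)}
\E_j\bigl[\Phi_j(n)\,\overline\chi(L_j(n))\bigr].
\end{equation}
Here $\chi$ runs over the primitive characters of conductor dividing $a_jM$, and
$1/\phi(a_j)$ is the proportion of reduced classes with
$m\equiv b_j\pmod{a_j}$. By \eqref{eq:R} we may fix $\sigma$ with
$\sum_{i\ne j}(s_i+t_i)<\sigma<1/2$. By \eqref{eq:lambda}, $H$ is a sum of
functions whose periods divide $a_jM$ and are at most $N^\sigma$. So only
conductors up to $N^\sigma$ occur in \eqref{eq:expand}.

A number $pq\in\cP\cQ$ shares the factor $p$ with $a_jM$, but we claim that
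\begin{equation}\label{eq:atpq}
H(pq)=\sum_\chi\widehat H(\chi)\chi(pq)+O(N^\eps/p).
\end{equation}
Let $m$ run over the $p-1$ reduced classes modulo $a_jM$ that are congruent to
$pq$ modulo $a_jM/p$. The mean of $\chi(m)$ is $\chi(pq)$, both being $0$ if $p$
divides the conductor. So the sum in \eqref{eq:atpq} is the mean of $H(m)$. If
$pq\not\equiv b_j\pmod{a_j}$, then $H(pq)$ and all the $H(m)$ vanish. Otherwise
$pq=L_j(n)$ and $m=L_j(n')$ with $n'\equiv n\pmod{M/p}$. For $i\ne j$ we have
$p\nmid L_i(n)$, so the prime factors of $M$ that divide $L_i(n')$ are those
that divide $L_i(n)$, together with $p$ for at most one class $m$. Hence
$H(m)=H(pq)$ for all but at most $k-1$ classes. Moreover $H(pq)$ and all the
$H(m)$ are $O(N^\eps)$, by \eqref{eq:divisor} and the divisor bound for
$pL_i(n)$. This proves \eqref{eq:atpq}.

By Lemma~\ref{L:value}, if $L_j(n)=pq\in\cP\cQ$, then
$\Phi_0(n)=\alpha_pH(pq)(\log N)^2$, where
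\[
\alpha_p=\frac{\lambda_{s_j}(p)\lambda_{t_j}(p)}{(\log N)^2}
=\min(s_j,u)\min(t_j,u)+o(1).
\]
In the notation of Lemma~\ref{L:bilinear}, \eqref{eq:atpq} now gives
\[
\sum_{n:\,L_j(n)\in\cP\cQ}\Phi_0(n)
=|\cP||\cQ|(\log N)^2\Bigl(\sum_\chi\widehat H(\chi)U(\chi)V(\chi)+o(1)\Bigr).
\]
By \eqref{eq:twist} and Lemma~\ref{L:bilinear}, the nontrivial characters
contribute $o((\log N)^{k-1})$ to the sum over $\chi$. By \eqref{eq:mean}, the
trivial character contributes
\[
\Bigl(\frac{\fS}{a_j}\min(s_j,u)\min(t_j,u)\prod_{i\ne j}\min(s_i,t_i)+o(1)\Bigr)
(\log N)^{k-1}.
\]
Multiply by $c_\vs c_\vt$ and sum. By \eqref{eq:J} and \eqref{eq:count},
\[
\sum_{n:\,L_j(n)\in\cP\cQ}f(n)^2
=\frac{\delta}{1+\delta}\Bigl(\frac{\fS J_j(u)}{u(1-u)}+o(1)\Bigr)
N(\log N)^{k-1}.
\]

Finally, let $u$ run through $[\eta,1/2-\delta]$ in steps of
$\log(1+\delta)/\log N$. The resulting sets $\cP\cQ$ are disjoint, and the main
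terms form a Riemann sum of a continuous function. As $f^2\ge0$, we obtain
\[
\liminf_{N\to\infty}\frac{\cS_{1,j}}{N(\log N)^k}
\ge\frac{\delta\,\fS}{(1+\delta)\log(1+\delta)}
\int_\eta^{1/2-\delta}\frac{J_j(u)\,du}{u(1-u)} .
\]
The theorem follows on letting $\delta\to0$. \qed

\section{Proofs of Theorems 1--2 and Corollary 1}\label{S:final}

It remains to choose $F$ in Corollary~\ref{cor:criterion}.

\begin{proof}[Proof of Theorem \ref{th:1}]
Here asymptotic notation refers to $k\to\infty$. Take $\eta=k^{-1/2}$. Let
$g(t)=1/t$ for $(4k\log k)^{-1}\le t\le\eta$, and $g(t)=0$ otherwise. Then
\[
A:=\int g(t)\,dt=\int t\,g(t)^2\,dt\sim\tfrac12\log k,\qquad
Z:=\int g(t)^2\,dt\sim4k\log k .
\]
Let $F(\vt)=g(t_1)\cdots g(t_k)$ on $\cR$, so that $I\le Z^k$.

Regard the $t_i$ with $i\ne j$ as independent random variables of density
$g^2/Z$. Their sum has mean $(k-1)A/Z=1/8+o(1)$. By Markov's inequality, it is
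less than $1/4-\eta$ with probability at least $1/2+o(1)$. In that event
$\vt\in\cR$ for every $t_j\in[0,\eta]$. Hence
$J_j(u)\ge(1/2+o(1))A^2Z^{k-1}$ for $u\ge\eta$, and
\[
\frac1I\sum_{j=1}^k\int_\eta^{1/2}\frac{J_j(u)\,du}{u(1-u)}
\ge\Bigl(\frac12+o(1)\Bigr)\frac{kA^2}{Z}\log\frac{1-\eta}{\eta}
=\Bigl(\frac1{64}+o(1)\Bigr)(\log k)^2 .
\]
For $k$ at least an absolute constant $k_0$ this exceeds $(\log k)^2/81$, which
is at least $\nu$ by \eqref{eq:k}. So \eqref{eq:criterion} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Take $k=3$, $\nu=1$ and $\eta=1/24$, and use the variables $x_i=4t_i$, $y=4u$.
Up to a null set, $\cR$ becomes the cube $[0,1/2]^3$ together with three
pyramids of volume $1/24$ each. Let $F=2$ on the cube and $F=1$ on the pyramids,
so that $\int F^2\,dx_1dx_2dx_3=5/8$. By symmetry, \eqref{eq:criterion} becomes
\begin{equation}\label{eq:three}
\int_{1/6}^2\frac{K(y)\,dy}{y(4-y)}>\frac5{24},\qquad
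K(y)=\iint\Bigl(\int_0^yF\,dx_3\Bigr)^2dx_1\,dx_2 .
\end{equation}

For $0<y<1/2$, the section of the region by the plane $x_3=y$ has area $1/4$
inside the cube and $1/4-y^2$ outside it. The inner integral is $2y$ and $y$ on
these parts, so $K'(y)=2y+2y(1/4-y^2)$. For $1/2<y<1$, the section is a square
of side $1-y$ on which the inner integral is $y+1/2$, so
$K'(y)=(2y+1)(1-y)^2$. Therefore
\[
K(y)=\begin{cases}
\frac54y^2-\frac12y^4&\text{if }0\le y\le\frac12,\\[2pt]
y-y^3+\frac12y^4-\frac18&\text{if }\frac12\le y\le1,\\[2pt]
\frac38&\text{if }y\ge1 .
\end{cases}
\]
This gives $\int_0^1K(y)\,dy/y=\frac{91}{192}-\frac18\log2$ and
$\int_0^1K(y)\,dy=\frac{43}{192}$. Using $1/(4-y)\ge1/4+y/16$ in the first line
below, and $K(y)\le\frac54y^2$ in the last, we find
\begin{align*}
\int_0^1\frac{K(y)\,dy}{y(4-y)}&\ge\frac{407}{3072}-\frac{\log2}{32}>0.1108,\\
\int_1^2\frac{K(y)\,dy}{y(4-y)}&=\frac{3\log3}{32}>0.1029,\\
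\int_0^{1/6}\frac{K(y)\,dy}{y(4-y)}&\le\frac5{1104}<0.0046 .
\end{align*}
So the integral in \eqref{eq:three} exceeds $0.2091$, while
$5/24=0.2083\ldots$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
As in \cite{GGPY}, let $h_1,\dots,h_k$ be the first $k$ primes greater than $k$.
The forms $n+h_i$ are admissible and $h_k\ll k\log k$, so Theorem~\ref{th:1}
gives the first bound. Theorem~\ref{th:2}, applied to $n$, $n+2$, $n+6$, gives
the second.
\end{proof}

\end{document}
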